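\documentclass[12pt,a4paper,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\usepackage[mathscr]{euscript}
\usepackage[margin=2.8cm]{geometry}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\numberwithin{equation}{section}
\def\P{\mathbb{P}}
\def\E{\mathbb{E}}
\def\Scr{\mathscr}
\DeclareMathOperator\Exp{Exp}
\let\eps\varepsilon

\begin{document}

\title{A first-moment criterion for coalescence on the real line}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
In linear coalescence, the line is cut into alternately red and blue intervals of independent lengths, and any interval shorter than both its neighbours takes their colour. Balister, Bollob\'as, Lee and Narayanan proved, with computer assistance, that blue wins if the blue lengths dominate $1$ plus an exponential variable of mean $13.07$ and the red lengths are dominated by a suitable Pareto variable. We lower this constant to $5$ by hand. We then remove all assumptions on the shapes of the distributions: blue wins whenever the mean of the shorter of two independent blue lengths is at least an absolute constant times the mean red length. Trivial cases aside, blue wins if and only if this inequality holds at some finite time, and it follows that winning is an open condition. We also find the exact threshold between two exponential distributions. Finally, we prove that stochastic dominance does not guarantee victory and that winning is intransitive, two statements that previously rested on simulation.
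\end{abstract}

\maketitle

\section{Introduction}
Let $\P_R$ and $\P_B$ be probability distributions on $(0,\infty)$ with finite means $\mu_R$ and $\mu_B$, at least one of them non-atomic; we call $(\P_R,\P_B)$ a \emph{pair}. Cut the real line into alternately red and blue intervals with independent lengths drawn from $\P_R$ and $\P_B$, so that a blue interval begins at the origin, and call this colouring $\Delta=\Delta(\P_R,\P_B)$. An interval that is shorter than both its neighbours may be \emph{recoloured}, which merges the three intervals into one. In \emph{linear coalescence}, we perform recolourings in any order, provided that every interval that becomes recolourable is eventually recoloured.

Balister, Bollob\'as, Lee and Narayanan~\cite[Proposition~2.1]{BBLN} showed that one of three outcomes is almost sure, whatever the order. Either every point is eventually red, or every point is eventually blue, or every point changes colour infinitely often. We say that \emph{red wins}, that \emph{blue wins}, or that there is a \emph{tie}, and we write $\P_B\rhd\P_R$ if blue wins. Holroyd asked for natural conditions under which a given colour wins; see~\cite[Problem~1.2]{BBLN}. The difficulty is that the process is not monotone: a longer blue interval is harder to absorb, but it gives more length to the red interval that absorbs it.

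We write $\succcurlyeq$ for stochastic dominance, $\succ$ for strict dominance, and $\Exp(\lambda)$ for the exponential distribution of mean $\lambda$. Let $\Scr F(\lambda)=1+\Exp(\lambda)$, and let $\Scr G(a)$ be the distribution on $[1,\infty)$ with tail $(a+1)^2/(a+x)^2$. The main result of~\cite{BBLN} is the following; it appears to be the best result of its kind so far.

\begin{theorem}[{\cite[Theorem~2.5]{BBLN}}]\label{t:old}
If $\lambda>13.06207$, $0\le a<1$, $\P_B\succcurlyeq\Scr F(\lambda)$ and $\Scr G(a)\succcurlyeq\P_R$, then blue wins.
\end{theorem}

The same paper proves that no lower bound on $\mu_B/\mu_R$ guarantees that blue wins. It also gives Monte Carlo evidence that stochastic dominance is insufficient and that $\rhd$ is intransitive. It closes by asking for natural analytic sufficient conditions, for a topology in which $\rhd$ is open, and for ties between dissimilar distributions. We address all of these points.

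Our approach is to recolour the intervals in increasing order of length. Bray, Derrida and Godr\`eche~\cite{BDG} observed that this keeps the lengths independent; see~\cite{FRT} for rigorous results of this kind in related processes. When $\P_R=\P_B$, the resulting evolution equation can be solved explicitly, and it has been analysed by Gallay and Mielke~\cite{GM} and by Menon, Niethammer and Pego~\cite{MNP}. The two-colour equations were derived formally by Bray and Derrida~\cite{BD}, who linearised them about the symmetric self-similar solution and found that a small bias grows. They also appear in~\cite[Section~6]{BBLN}, but are not used in the proofs there. We justify these equations and extract inequalities from them without solving them.

\section{Our results}
We write $R$ and $B$ for independent variables with distributions $\P_R$ and $\P_B$, and a prime on a random variable denotes an independent copy. Our first result strengthens Theorem~\ref{t:old} directly.

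\begin{theorem}\label{t:explicit}
Blue wins in each of the following cases.
\begin{enumerate}[(i)]
\item $\P_B\succcurlyeq\Scr F(5)$ and $\Scr G(1)\succcurlyeq\P_R$.
\item $\P_B\succcurlyeq\Exp(\lambda)$ for some $\lambda\ge 2e\mu_R$.
\end{enumerate}
\end{theorem}

Part (i) contains Theorem~\ref{t:old}, since both families increase stochastically with their parameters. Part (ii) needs no assumption on the red tail. In particular, it covers $\Scr G(a)$ for every $a\ge0$ once $\lambda\ge2e(a+2)$.

One would like a criterion that assumes nothing about the shape of either distribution and that accounts for every win. Our main result provides one. Call a pair \emph{non-trivial} if $0<\P(R<B)<1$; for any other pair, all the intervals of one colour can be recoloured at once. For a non-trivial pair, let $\Delta_t$ be the colouring obtained by recolouring intervals of length at most $t$ for as long as possible. We shall see that its red and blue intervals again have independent lengths, distributed as random variables $R_t$ and $B_t$.

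\begin{theorem}\label{t:main}
Let $C=10^6$. For every pair, blue wins if
\[
\E\min(B,B')\ge C\,\E R.
\]
Moreover, for a non-trivial pair, the following are equivalent.
\begin{enumerate}[(i)]
\item Blue wins.
\item The density of red in $\Delta_t$ tends to $0$ as $t\to\infty$.
\item $\E\min(B_t,B_t')\ge C\,\E R_t$ for some $t$.
\end{enumerate}
\end{theorem}

By~\cite[Theorem~2.2]{BBLN}, the first assertion fails for every constant $C$ if $\min(B,B')$ is replaced by $B$. Thus two blue intervals are needed, and two suffice. Since every win is certified at a finite time, wins are stable.

\begin{theorem}\label{t:open}
Suppose that blue wins for a non-trivial pair $(\P_R,\P_B)$. If the pairs $(\P_R^j,\P_B^j)$ converge weakly to it and
\[
\limsup_{j\to\infty}\,(\mu_R^j+\mu_B^j)\le(1+10^{-7})(\mu_R+\mu_B),
\]
then blue wins for all large $j$. In particular, $\rhd$ is open on non-trivial pairs with respect to weak convergence together with convergence of the means.
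\end{theorem}

Suppose that the red lengths equal $1$ and the blue lengths are uniform on $[0,1+\gamma]$. By~\cite[Theorem~2.6]{BBLN}, red wins for $\gamma=0.1216$ and blue wins for $\gamma=6.048$. An interval is connected, so Theorem~\ref{t:open} yields a tie between dissimilar distributions.

\begin{corollary}\label{c:tie}
For some $\gamma\in(0.1216,6.048)$, this pair results in a tie.\qed
\end{corollary}

When both distributions are shifted exponentials, we can locate the threshold exactly.

\begin{theorem}\label{t:exp}
Let $\tau\ge0$ and $\lambda_B>\lambda_R>0$, with $\lambda_R\ge4\tau$. If $\P_R=\tau+\Exp(\lambda_R)$ and $\P_B=\tau+\Exp(\lambda_B)$, then blue wins.
\end{theorem}

Equal distributions tie by symmetry. Hence $\Exp(\lambda)\rhd\Exp(\lambda')$ if and only if $\lambda>\lambda'$, and the same holds for $\Scr F(\lambda)$ and $\Scr F(\lambda')$ when $\lambda,\lambda'\ge4$.

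This suggests an ideal form of Theorem~\ref{t:old} with no gap between the two bounds, namely that $\Scr F(\lambda)$ beats every distribution that it strictly dominates. This is false, as part (i) of our last result shows. Parts (ii) and (iii) are Claims~2.3 and~2.4 of~\cite{BBLN}.

\begin{theorem}\label{t:counter}
The following hold.
\begin{enumerate}[(i)]
\item For every sufficiently large $\lambda$, there is a distribution $\P_B$ with $\Scr F(\lambda)\succ\P_B$ and $\P_B\rhd\Scr F(\lambda)$.
\item For every $K$, there is a pair with $\P_R\succ\P_B$ and $\mu_R>K\mu_B$ for which blue wins.
\item There are distributions with $\P_1\rhd\P_2$, $\P_2\rhd\P_3$ and $\P_3\rhd\P_1$.
\end{enumerate}
\end{theorem}

Apart from the result quoted for Corollary~\ref{c:tie}, nothing in this paper relies on a computer.

In Section~\ref{s:prelim}, we construct $\Delta_t$ and derive its evolution. We prove Theorem~\ref{t:explicit} in Section~\ref{s:comp}, and Theorems~\ref{t:main} and~\ref{t:open} in Section~\ref{s:main}. Theorems~\ref{t:exp} and~\ref{t:counter} are proved in Sections~\ref{s:exp} and~\ref{s:counter}, and Section~\ref{s:conc} lists what remains open.

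\section{Preliminaries}\label{s:prelim}
All pairs in this section are non-trivial. Since one distribution is non-atomic, almost surely no two adjacent intervals ever have equal lengths.

A \emph{word} is a finite run of consecutive initial intervals, considered on its own, so that its end intervals cannot be recoloured. We use the following facts from~\cite[Lemmas~3.1 and~3.2]{BBLN}. Recolouring a word for as long as possible gives a result, its \emph{closure}, that does not depend on the order. The number of times a point is recoloured in this process increases with the word. Its limit, as the word exhausts the line, is the number of times that point is recoloured in linear coalescence.

Two recolourable intervals are never adjacent, and their recolourings commute. So the order is also irrelevant if we only recolour intervals of length at most $t$, and we call the result the \emph{$t$-closure} of the word. The $t$-closure of a line or half-line is obtained by deleting each boundary-point that disappears in the $t$-closure of some word within it. We define $\Delta_t$ to be the $t$-closure of $\Delta$.

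A \emph{$t$-block} is a word of length greater than $t$ whose $t$-closure is a single interval. Blocks of both colours have positive probability. Indeed, there is an $x$ with $\P(R<x)\P(B>x)>0$. If $t\le x$, then one blue interval longer than $x$ is a blue $t$-block. If $t>x$, we take a long run of blue intervals longer than $x$ separated by red intervals shorter than $x$. The same argument works for red.

Almost surely, then, there are infinitely many disjoint $t$-blocks in each direction. Once reduced to a single interval, a $t$-block is longer than anything that is recoloured, so it isolates its two sides from each other. Between two such blocks, every interval of the $t$-closure is longer than $t$, since otherwise a shortest one could be recoloured. Hence $\Delta_t$ is locally determined by finite words, and it partitions the line into $t$-blocks. Conversely, any partition of a line or half-line into $t$-blocks is its $t$-closure.

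A half-line is \emph{red} or \emph{blue} according to the colour of its first interval. Let $L_t$ be the length of the first interval of its $t$-closure. The half-line is \emph{alive} at time $t$ if $L_t>t$, or equivalently, if it can be partitioned into $t$-blocks. If $L_t\le t$, then the first interval is shorter than the second, since otherwise we would find a recolourable local minimum. In that case the first interval never changes again, and its length is the \emph{death time} of the half-line.

Let $z(t)$ and $w(t)$ be the probabilities that a red and a blue half-line are alive at time $t$, and put $n=zw$. Let $R_t$ and $B_t$ be distributed as $L_t$ for a red and a blue half-line conditioned to be alive. Clearly,
\begin{equation}\label{e:surv}
z(t')\ge z(t)\P(R_t>t')\quad\text{and}\quad w(t')\ge w(t)\P(B_t>t')\qquad\text{for }t'\ge t.
\end{equation}

\begin{lemma}\label{l:renewal}
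The origin is a boundary-point of $\Delta_t$ with probability $n(t)>0$. Given this, the intervals of $\Delta_t$ have independent lengths distributed as $R_t$ and $B_t$. These distributions form a pair with the same outcome as $(\P_R,\P_B)$. Furthermore,
\begin{equation}\label{e:mass}
n(t)(\E R_t+\E B_t)=\mu_R+\mu_B,
\end{equation}
and $m(t)=n(t)\E R_t$ is the expected length that is red in $\Delta_t$ within the two initial intervals adjacent to the origin.
\end{lemma}
\begin{proof}
A boundary-point survives exactly when the two independent half-lines issuing from it are alive. This has probability $zw$, which is positive by stationarity because some boundary-points survive.

A red half-line is alive exactly when it consists of a red $t$-block followed by a living blue half-line, and this decomposition is unique. So, given that it is alive, its first block is independent of the remainder, which is a blue half-line conditioned to be alive. Iterating proves the independence. It also gives
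\begin{equation}\label{e:block}
z(t)\P(R_t\in\cdot\,)=w(t)M_t(\,\cdot\,),
\end{equation}
where $M_t(A)$ is the expected number of initial words of a red half-line that are red $t$-blocks with length in $A$.

A block contains an initial interval of its own colour, so one of $R_t$ and $B_t$ is non-atomic. Each point is recoloured finitely often in forming $\Delta_t$, so the outcome is unchanged. The last two assertions follow from stationarity, on assigning the length of each block to its left endpoint.
\end{proof}

Thus the density of red in $\Delta_t$ is $m(t)/(\mu_R+\mu_B)$.

\begin{lemma}\label{l:survive}
If $w(\infty)=\lim_{t\to\infty}w(t)>0$, then blue wins.
\end{lemma}
\begin{proof}
Suppose that the half-line to the right of the origin never dies, and consider a word that starts at the origin and ends in red. The first interval of its closure is longer than the second, as otherwise it would never change again and the half-line would die. A closure has no interior local minimum, so its lengths decrease from left to right.

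Now attach any word on the left. The first interval can only grow, and nothing to its right can be recoloured, so it is never recoloured itself. Hence, with positive probability, some blue point never changes colour. This excludes the other two outcomes.
\end{proof}

\begin{lemma}\label{l:cont}
Suppose that a sequence of pairs converges weakly to a non-trivial pair. For every $t$ outside a countable set that depends only on the limit, $z(t)$, $w(t)$ and the distributions of $R_t$ and $B_t$ converge to those of the limit.
\end{lemma}
\begin{proof}
The pairs are eventually non-trivial. Couple them so that each initial length converges almost surely, and exclude every $t$ that is an atom of a sum of consecutive lengths in the limit. In the limiting configuration, the first interval of the $t$-closure of a half-line is determined by an initial word ending in a $t$-block. This involves finitely many strict inequalities among sums of lengths and $t$, and these eventually hold along the sequence.
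\end{proof}

Call a non-trivial pair \emph{smooth} if both distributions have densities. Replacing $B$ by $B+\eta\omega$ and $R$ by $(1-\eta\omega')R$, with $\omega,\omega'$ independent and uniform on $[0,1]$, gives smooth pairs that converge to the original one as $\eta\to0$. This lengthens blue and shortens red, so it preserves the hypotheses of all our sufficient conditions. By Lemmas~\ref{l:survive} and~\ref{l:cont}, \emph{it is therefore enough to prove these conditions for smooth pairs, provided that we obtain a uniform positive lower bound on $w(\infty)$}.

For a smooth pair, a finite death time is one of countably many variables with densities. So $z$ and $w$ are absolutely continuous, and we define the rates
\[
r=-\dot z/z\qquad\text{and}\qquad b=-\dot w/w.
\]
Here and below, a dot denotes a derivative in $t$, and differential equations are understood in integrated form.

\begin{lemma}\label{l:evol}
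For a smooth pair and a Borel function $f$ of at most linear growth,
\begin{equation}\label{e:evol}
\frac{d}{dt}\E f(R_t)=r\big(\E f(R_t)-f(t)\big)+b\,\E\big[f(R_t+R_t'+t)-f(R_t)\big].
\end{equation}
The same holds with the colours exchanged.
\end{lemma}
\begin{proof}
Almost surely, all sums of consecutive initial lengths are distinct. For a red half-line, the process $f(L_t)\mathbf 1_{\{L_t>t\}}$ has mean $z\,\E f(R_t)$ and moves by jumps, finitely many in bounded time. Death at time $s$ causes a jump of $-f(s)$, and the death time has density $rz$.

The first interval grows at time $s$ exactly when the half-line consists of a red $s$-block followed by a blue half-line with death time $s$. Such a blue half-line consists of a blue word that closes to one interval of length $s$, followed by a red half-line that is alive at time $s$. The blue death time has density $bw$, and the pieces are independent. By~\eqref{e:block}, the jumps in which lengths $x$, $s$ and $x'$ merge therefore have intensity
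\[
M_s(dx)\,b(s)w(s)\,ds\,\P(R_s\in dx')=b(s)z(s)\,ds\,\P(R_s\in dx)\,\P(R_s\in dx').
\]
Summing the jumps gives
\[
\frac{d}{dt}\big(z\,\E f(R_t)\big)=-rzf(t)+bz\,\E\big[f(R_t+R_t'+t)-f(R_t)\big],
\]
which is~\eqref{e:evol}. The required integrability follows from~\eqref{e:mass}.
\end{proof}

We record three consequences. First,
\begin{equation}\label{e:moment}
\frac{d}{dt}\big(n\,\E f(R_t)\big)=-rnf(t)+bn\,\E\big[f(R_t+R_t'+t)-f(R_t)-f(R_t')\big],
\end{equation}
so that $\dot m=(b-r)tn$. Next, for $t<x$,
\begin{equation}\label{e:tail}
\partial_t\P(R_t>x)=(r-b)\P(R_t>x)+b\,\P(R_t+R_t'+t>x).
\end{equation}
Finally, the transform $\phi_R=\E e^{-pR_t}$ satisfies
\begin{equation}\label{e:ricc}
\dot\phi_R=(r-b)\phi_R-re^{-pt}+be^{-pt}\phi_R^2.
\end{equation}
Each of these has a blue counterpart.

\section{The comparison argument}\label{s:comp}
As in~\cite{BBLN}, we compare blue with a shifted exponential distribution and red with a Pareto distribution. Here the comparison is made with the true lengths, and the left endpoints of the comparison distributions are allowed to move. All pairs in this section are smooth.

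\begin{lemma}\label{l:blue}
Let $U$ and $\ell$ solve
\[
\dot\ell=r\ell(1+d),\qquad \dot U=\ell(b-rd^2/2)
\]
for $t\ge t_0$, where either $d\equiv0$ or $d=2\min(U,t)/\ell$, and where $U(t_0)\ge0$ and $\ell(t_0)>0$. If
\[
\P(B_t>x)\ge e^{-(x-U)/\ell}\quad\text{for all }x\ge t
\]
holds at $t=t_0$, then it holds for all $t\ge t_0$. In particular, $0\le U\le t$.
\end{lemma}
\begin{proof}
The equations have a global solution, and $U$ stays non-negative. Put $y=(x-U)/\ell$ and $H_t(x)=e^{-y}$, and let $\tilde B$ have distribution $U+\Exp(\ell)$. Since $U+t\ge d\ell$,
\[
\P(\tilde B+\tilde B'+t>x)\ge H_t(x)\psi(y),\qquad
\psi(y)=\begin{cases}e^y,&y\le d,\\ e^d(1+y-d),&y\ge d.\end{cases}
\]
We have $\psi(y)\ge1+(1+d)y-d^2/2$. For $y\le0$ this follows from $e^y\ge1+y$, for $0\le y\le d$ from $e^y\ge1+y+y^2/2$, and for $y\ge d$ by comparing slopes. As $\partial_t\log H=b+r((1+d)y-d^2/2)$, we obtain
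\[
\partial_tH\le(b-r)H+r\,\P(\tilde B+\tilde B'+t>x).
\]

Let $\eps(t)=\sup_{x\ge t}(H_t(x)-\P(B_t>x))_+$. The tail of $\tilde B$ exceeds that of $B_t$ by at most $\eps$ everywhere, so the tail of $\tilde B+\tilde B'$ exceeds that of $B_t+B_t'$ by at most $2\eps$. By the blue form of~\eqref{e:tail}, $\eps(t)\le\int_{t_0}^t(b+2r)\eps$, and Gr\"onwall's inequality gives $\eps=0$. Taking $x=t$ shows that $U\le t$.
\end{proof}

Let $\xi$ be a random variable with $\P(\xi>y)=(1+y)^{-2}$ for $y\ge0$. Then $1+2\xi$ has distribution $\Scr G(1)$.

\begin{lemma}\label{l:conv}
If $5/7\le c\le2$ and $y\ge0$, then
\[
(1+y)^2\,\P(\xi+\xi'+c>y)\le1+\frac{15c}2\cdot\frac y{1+y}.
\]
\end{lemma}
\begin{proof}
For $y\le c$, the claim reads $(1+y)(2+y)\le15c/2$, which follows from the case $y=c$. So let $y=c+v$ with $v\ge0$. Symmetrising the convolution integral gives
\[
\P(\xi+\xi'>v)=\frac1{(1+v)^2}+2(2+v)\int_0^{v/2}\frac{dx}{(1+v+x(v-x))^3}.
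\]
Using $v-x\ge v/2$ and integrating, we find that
\[
(1+v)^2\P(\xi+\xi'>v)\le1+\frac{2v(v^2+8v+8)}{(2+v)^3}\le\frac{2+5v}{2+v}=:Q.
\]
It therefore suffices to prove that
\[
\frac{Q-1}c+\frac{2Q}{1+v}+\frac{Qc}{(1+v)^2}+\frac{15}{2(1+v+c)}\le\frac{15}2.
\]
The left side is convex in $c$, so we need only check $c=2$ and $c=5/7$. After clearing denominators, these cases assert the non-negativity of
\[
12+8v+59v^2+50v^3+11v^4\quad\text{and}\quad 690-1649v-287v^2+2233v^3+931v^4.
\]
Since $v^3\ge v^2-v/4$ and $v^4\ge v^2/2-1/16$, the second polynomial is at least $631-2208v+2411v^2$, which has negative discriminant.
\end{proof}

\begin{lemma}\label{l:red}
Let $T$ and $\sigma$ solve
\[
\dot T=r\sigma/2,\qquad\dot\sigma=r\sigma/2+\tfrac{15}2b\max(T,5\sigma/14)
\]
for $t\ge t_0$, where $0<T(t_0)\le\sigma(t_0)$. If $T+\sigma\xi$ stochastically dominates $R_t$ at $t=t_0$, then it does so for all $t\ge t_0$. In particular, $t\le T\le\sigma$.
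\end{lemma}
\begin{proof}
Since $\sigma-T$ is non-decreasing, $c=\max(2T/\sigma,5/7)$ lies in $[5/7,2]$. Put $\tilde R=T+\sigma\xi$, $H_t(x)=\P(\tilde R>x)$ and $y=(x-T)/\sigma$. For $x>T$, Lemma~\ref{l:conv} gives
\[
\partial_tH=\Big(r+\frac{15c}2\cdot\frac{by}{1+y}\Big)H\ge(r-b)H+b\,\P(\tilde R+\tilde R'+T>x).
\]
Let $\eps(t)=\sup_{x\ge t}(\P(R_t>x)-H_t(x))_+$. The density of $\tilde R$ decreases on its support. So if $t>T$, then any interval of length $t-T$ has $\tilde R$-probability at most $\P(\tilde R\le t)\le\eps$. Hence, in all cases,
\[
\P(R_t+R_t'+t>x)\le\P(\tilde R+\tilde R'+T>x)+3\eps.
\]
Whenever $\P(R_t>x)>H_t(x)$, we have $x>T$, so~\eqref{e:tail} shows that this difference grows at rate at most $(r+3b)\eps$. Gr\"onwall's inequality gives $\eps=0$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:explicit}]
In both cases $\P(R<B)>0$. If this probability is $1$, then blue wins at once, so we may assume that the pair is smooth.

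We start with (ii). Apply Lemma~\ref{l:blue} with $t_0=0$, $U(0)=0$, $\ell(0)=\lambda$ and $d\equiv0$, so that $\ell=\lambda/z$. Put $I=\int_0^tb$ and $M=z\,\E R_t$. Since $t<\E R_t$,
\[
\dot M=-rzt+b(M+zt)\le2bM,
\]
and so $M\le\mu_Re^{2I}$. Since $U\le t$,
\[
\frac d{dt}(M-zU)=-rz(t-U)+b(M+zt-\lambda)\le b(2\mu_Re^{2I}-\lambda).
\]
It follows that $0<M-zU\le\mu_Re^{2I}-\lambda I$. As $\lambda\ge2e\mu_R$, the function $I$ never reaches $1/2$. Thus $w(\infty)\ge e^{-1/2}$.

We turn to (i). No blue interval has length at most $1$, so $\Delta_1$ is obtained by recolouring the red intervals of length at most $1$, and $w(1)=1$. Write $\P(R>1)=(1-\kappa)^2$ with $0\le\kappa<1$. Then $R_1$ is $R$ conditioned to exceed $1$, and $B_1$ dominates the sum of a geometric number, with mean $(1-\kappa)^{-2}$, of copies of $B$. So we may start Lemmas~\ref{l:blue} and~\ref{l:red} at $t_0=1$ from
\[
U=1,\qquad\ell=\frac5{(1-\kappa)^2},\qquad T=\frac{1+\kappa}{1-\kappa},\qquad\sigma=\frac2{1-\kappa}.
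\]
We use the second choice of $d$. Then $0\le U\le t\le T\le\sigma$ at all later times, and $d=2U/\ell$. Define
\[
s=\frac\sigma T,\quad u=\frac T\ell,\quad g=\frac{T-U}\ell,\quad h=s+\frac{15}2g,\quad V=u\exp\Big(\frac4{15}(h-2)\Big).
\]
Note that $1\le s\le h$ and $0\le d=2(u-g)\le2u$. At time $1$, we have $u=(1-\kappa^2)/5$ and
\[
h=\frac2{1+\kappa}+3\kappa(1-\kappa)\le2+\kappa-\kappa^2.
\]
Hence $h(1)\le9/4$ and $V(1)\le\frac15\exp(\frac4{15}\kappa-\frac{19}{15}\kappa^2)\le\frac15e^{4/285}<0.204$.

Let $t_1\le\infty$ be the first time at which $h=14/5$ or $V=0.204$. On $[1,t_1)$, we have
\begin{align}
\dot s&=-\tfrac12rs(s-1)+\tfrac{15}2b,\qquad \dot u=ru(s/2-1-d),\notag\\
\dot g&=-b+r\big(su/2+d^2/2-(1+d)g\big)\le-b+r(su/2+2u^2-g).\label{e:g}
\end{align}
The terms in $b$ cancel from $\dot h$, so
\begin{equation}\label{e:h}
\dot h\le r\big(-\tfrac12s(s-1)+\tfrac{15}2(su/2+2u^2-g)\big).
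\end{equation}
Writing $x=s-2\in[-1,4/5]$, we deduce that $\dot V\le-r\Theta V$, where
\[
\Theta=\frac4{15}-\frac x{10}+\frac{2x^2}{15}-xu-4u^2.
\]
Now $u\le0.204e^{-4x/15}\le(15-4x)/70$, where the last inequality holds at both ends of the range of $x$, and hence throughout by convexity. The function $\Theta$ is concave in $u$. It exceeds $1/5$ at $u=0$, and at $u=(15-4x)/70$ it equals
\[
\frac{61}{735}-\frac{53}{245}x+\frac{652}{3675}x^2>\frac1{100}.
\]
Hence $\dot V\le-rV/100$ on $[1,t_1)$.

If $t_1$ were finite, we would therefore have $h(t_1)=14/5$. Just before $t_1$, we would then have $h>2.7$ and $u<1/6$, because $0.204e^{-16/75}<1/6$. By~\eqref{e:h}, at such times
\[
\dot h\le r\Big(-\frac{s^2}2+\frac{17s}8+\frac5{12}-h\Big)\le r\Big(\frac{289}{128}+\frac5{12}-h\Big)\le0,
\]
a contradiction. So $t_1=\infty$, and $u\le0.27\exp(-\frac1{100}\int_1^tr)$ for all $t\ge1$. Finally,~\eqref{e:g} gives $\dot g\le-b+2ru$. As $g\ge0$, we get $\int_1^\infty b\le g(1)+54\le55$, so $w(\infty)\ge e^{-55}$.
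\end{proof}

\section{Proof of the main result}\label{s:main}
Let $q=\log_32$. This exponent comes from the Cantor-type configurations of~\cite[Section~6]{BBLN}, in which a small amount of red absorbs a large amount of blue. What matters for us is that $q>1/2$.

\begin{proposition}\label{p:quant}
If $\P(B>L)\ge1200(\mu_R/L)^q$ for some $L>0$, then blue wins.
\end{proposition}
\begin{proof}
Write $\delta=\P(B>L)$. The hypothesis implies that $\mu_R<L$ and $\P(R<B)>0$, so we may assume that the pair is smooth. We shall show that $w(\infty)\ge4\delta/5$.

We first bound $N(t)=\int_0^tn$. The function $(x+x'+t)^q-x^q-x'^q$ decreases in $x$ and $x'$, and it vanishes at $x=x'=t$. So~\eqref{e:moment} shows that $n\,\E R_t^q$ is non-increasing. Hence $t^qn(t)\le\mu_R^q$, and $N(L)\le\frac{11}4\mu_R^qL^{1-q}$.

The function $m-tn$ is non-negative and has derivative $2tnb-n$. Therefore
\[
N(T)\le\mu_R+2\int_0^Ttnb\,dt.
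\]
We have $\int_0^Ltnb\,dt\le-\int_0^Lt\dot n\,dt\le N(L)$, and also $tn(t)\le N(t)$. If $T\ge L$ and $w(T)\ge\frac45w(L)$, then $\int_L^Tb\le1/4$, so $N(T)\le\mu_R+2N(L)+N(T)/2$. For such $T$, then,
\begin{equation}\label{e:N}
N(T)\le13\mu_R^qL^{1-q}.
\end{equation}

Next, we show that short blue intervals become rare. Fix $\theta\in(0,1)$, and put $f(x)=1-\theta^{\lfloor x/L\rfloor}$ and $F=\E f(B_t)$. Since $\lfloor\cdot\rfloor$ is superadditive, $\E f(B_t+B_t'+t)\ge1-(1-F)^2$. By Lemma~\ref{l:evol},
\[
\dot F\ge rF(1-F)+b(F-f(t)).
\]
Here $F\ge f(t)$ always, and $f(t)=0$ for $t<L$. So $F/(1-F)$ has logarithmic derivative at least $r+b$ before time $L$, and at least $r$ afterwards. Its initial value is at least $\delta(1-\theta)$. Hence, for $t\ge L$,
\[
\E\,\theta^{\lfloor B_t/L\rfloor}\le\frac{z(t)w(L)}{\delta(1-\theta)}.
\]
For a given $t\ge L$, take $\theta=e^{-L/(2t)}$, so that $1-\theta\ge L/(3t)$. Markov's inequality and~\eqref{e:surv} give
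\[
w(t)-w(2t)\le w(t)\P(B_t\le2t)\le\frac{9tn(t)w(L)}{\delta L}\le\frac{18w(L)}{\delta L}\int_{t/2}^tn.
\]
Suppose that $w(2^kL)\ge\frac45w(L)$. Summing over $t=L,2L,\dots,2^kL$ and using~\eqref{e:N}, we get
\[
1-\frac{w(2^{k+1}L)}{w(L)}\le\frac{18N(2^kL)}{\delta L}\le\frac{234}\delta\Big(\frac{\mu_R}L\Big)^q<\frac15.
\]
By induction, $w(\infty)\ge\frac45w(L)\ge\frac45\delta$.
\end{proof}

For the converse, we must rule out the possibility that the length of a colour is carried by a few exceptionally long intervals.

\begin{lemma}\label{l:ui}
Take a non-trivial pair with $\mu_R+\mu_B=1$, and fix $\theta>0$. As $t\to\infty$ outside the countable set of Lemma~\ref{l:cont}, which is empty for a smooth pair,
\[
\E\big[1-e^{-\theta n(t)B_t}\big]\ge\theta\big(e^{-\theta}-m(t)\big)-o(1).
\]
The same holds with $R_t$ and $1-m(t)$ in place of $B_t$ and $m(t)$.
\end{lemma}
\begin{proof}
First take any smooth pair, and write $\mu=\mu_R+\mu_B$ and $\Phi_t(p)=\phi_R\phi_B$. By~\eqref{e:mass}, both $t+\E R_t$ and $t+\E B_t$ are at most $\mu/n$. So~\eqref{e:ricc} gives
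\[
\partial_t\log(1-\Phi_t)=e^{-pt}(r\phi_B+b\phi_R)\ge(r+b)(1-p\mu/n).
\]
Since $\dot n=-(r+b)n$, integration yields
\[
1-\Phi_t(p)\ge\frac{1-\Phi_0(p)}{n}\,e^{-p\mu/n}.
\]
By Lemma~\ref{l:cont}, this passes to every non-trivial pair for non-exceptional $t$.

Now let $\mu=1$ and $p=\theta n(t)$. By~\eqref{e:mass}, $n(t)\le1/(2t)\to0$, so the right side tends to $\theta e^{-\theta}$. The left side is at most $(1-\phi_B)+p\,\E R_t=(1-\phi_B)+\theta m(t)$. The red case is symmetric.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:main}]
If blue does not win, then Proposition~\ref{p:quant} gives $\P(B>x)\le(x_0/x)^q$ for all $x>0$, where $x_0=1200^{1/q}\mu_R$. Then
\[
\E\min(B,B')=\int_0^\infty\P(B>x)^2\,dx\le\frac{2q}{2q-1}x_0<C\mu_R.
\]
This proves the first assertion. With Lemma~\ref{l:renewal}, it also shows that (iii) implies (i).

Suppose that (i) holds. Each point is recoloured finitely often, and all of these recolourings occur within the closure of one word. So each point is blue in $\Delta_t$ for all large $t$, and $m(t)\to0$ by dominated convergence. This is (ii).

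Suppose that (ii) holds, and rescale so that $\mu_R+\mu_B=1$. We have $\min(x,y)\ge(1-e^{-x})(1-e^{-y})$ and $e^{-2}>1/8$. So Lemma~\ref{l:ui}, with $\theta=1$, provides a non-exceptional $t$ for which
\begin{equation}\label{e:cert}
n\,\E\min(B_t,B_t')>1/8\qquad\text{and}\qquad n\,\E R_t<10^{-8}.
\end{equation}
This gives (iii).
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:open}]
Rescale so that $\mu_R+\mu_B=1$, and choose $t$ as in~\eqref{e:cert}. By Lemma~\ref{l:cont} and Fatou's lemma, the first inequality of~\eqref{e:cert} holds for the $j$th pair when $j$ is large. By the same two lemmas and~\eqref{e:mass},
\[
\limsup_{j\to\infty}n^j\,\E R_t^j\le1+10^{-7}-n\,\E B_t<1.1\times10^{-7}<\frac1{8C}.
\]
So condition (iii) of Theorem~\ref{t:main} holds for all large $j$.
\end{proof}

\section{A comparison of two shifted exponentials}\label{s:exp}
The proof of Theorem~\ref{t:exp} uses renewal densities. Their evolution is linear once $r$ and $b$ are given, and it preserves certain inequalities that force $r\ge b$ at all times. To check these inequalities initially, we use a classical non-oscillation criterion for delay equations; see~\cite{GL}.

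\begin{lemma}\label{l:delay}
Let $\nu$ be a positive measure on $[0,h]$ with $\int e^{ks}\nu(ds)<k$ for some $k>0$. Suppose that $0\le y\le y(x_0)=1$ on $[x_0-h,x_0]$, and that $y$ is continuously differentiable on $[x_0,\infty)$, where $y'(x)=-\int y(x-s)\,\nu(ds)$. Then $y>0$ on $[x_0,\infty)$.
\end{lemma}
\begin{proof}
Let $v(x)=e^{kx}y(x)$. If $v$ is non-decreasing on $[x_0,x]$, then $v(x-s)\le v(x)$ for $0\le s\le h$, so $v'(x)\ge(k-\int e^{ks}\nu(ds))v(x)>0$. Thus $v'$ has no first zero.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:exp}]
Rescale so that $\mu_R+\mu_B=1$. Put $\alpha=1/\lambda_R$ and $\beta=1/\lambda_B$, so that $\alpha>\beta$ and $\tau(\alpha+\beta)\le1/2$. Nothing happens before time $\tau$. For $t\ge\tau$, let $X_t$, $Y_t$ and $Z_t$ be the non-negative densities with Laplace transforms
\[
\hat X=\frac{\phi_R}{1-\phi_R\phi_B},\qquad\hat Y=\frac{\phi_B}{1-\phi_R\phi_B},\qquad\hat Z=\frac{\phi_R\phi_B}{1-\phi_R\phi_B}.
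\]
The first two vanish on $(0,t)$ and the third on $(0,2t)$. Statements about these densities are meant almost everywhere. We shall show that
\begin{equation}\label{e:cone}
X_t\ge n(t)\ \text{ and }\ Y_t\ge n(t)\ \text{ on }(t,\infty),\qquad Z_t\le n(t)\ \text{ on }(0,\infty).
\end{equation}

Consider first $t=\tau$, when $n=1$. The normalisation says that $\alpha\beta=\alpha+\beta+2\tau\alpha\beta$. Inverting $\hat Z$, we find that $y=1-Z_\tau$ equals $1$ on $[0,2\tau]$ and satisfies
\[
y'(x)=-(\alpha+\beta)y(x)-\alpha\beta\int_{x-2\tau}^xy\qquad\text{for }x>2\tau.
\]
Lemma~\ref{l:delay} applies with $k=2(\alpha+\beta)$, because
\[
\alpha+\beta+\alpha\beta\,\frac{e^{2\tau k}-1}k\le(\alpha+\beta)\Big(1+\frac{e^2-1}8\Big)<k.
\]
So $y>0$ and $-y'\ge(\alpha+\beta)y$. Since $\hat X=\hat Z/\phi_B$ and $\hat Y=\hat Z/\phi_R$, for $x>2\tau$ we have
\[
X_\tau(x-\tau)=1-y(x)-y'(x)/\beta,\qquad Y_\tau(x-\tau)=1-y(x)-y'(x)/\alpha.
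\]
Thus $X_\tau$ and $Y_\tau$ are bounded, and $X_\tau>Y_\tau\ge1$ on $(\tau,\infty)$. In particular,~\eqref{e:cone} holds at $t=\tau$.

Write $\gamma=r-b$. From~\eqref{e:ricc},
\begin{gather*}
\partial_t\hat X=\gamma\hat X-re^{-pt}(1+2\hat Z),\qquad\partial_t\hat Y=-\gamma\hat Y-be^{-pt}(1+2\hat Z),\\
\partial_t\hat Z=-e^{-pt}(r\hat Y+b\hat X).
\end{gather*}
We integrate in $t$ and invert the transforms. For $x>t$, this gives $\partial_tX_t(x)=\gamma X_t(x)-2rZ_t(x-t)$, and similarly for $Y$. It follows that $X$, $Y$ and $Z$ are bounded on bounded time intervals. In terms of $\tilde X=X-n$, $\tilde Y=Y-n$ and $\tilde Z=n-Z$, the equations become
\begin{align*}
\partial_t\tilde X_t(x)&=\gamma\tilde X_t(x)+2r\tilde Z_t(x-t)&&(x>t),\\
\partial_t\tilde Y_t(x)&=-\gamma\tilde Y_t(x)+2b\tilde Z_t(x-t)&&(x>t),\\
\partial_t\tilde Z_t(x)&=r\tilde Y_t(x-t)+b\tilde X_t(x-t)&&(x>2t),
\end{align*}
while $\tilde Z_t=n>0$ on $(0,2t)$. All the off-diagonal coefficients are non-negative. Fix $L$, and let $\eps(t)$ be the sum of the integrals of the negative parts of $\tilde X_t$ and $\tilde Y_t$ over $(t,L)$ and of $\tilde Z_t$ over $(0,L)$. Removing the diagonal terms with the integrating factors $\exp(\mp\int\gamma)$, we find that $\eps(t)$ is at most a constant times $\int_\tau^t(r+b)\eps$ for $t\le L$. Hence $\eps=0$, which proves~\eqref{e:cone}.

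Next, evaluate the inverted equation for $X$ at a point $x<t$, where $X_t(x)=0$. This gives
\[
r(x)=X_\tau(x)+\int_\tau^x\big(\gamma(s)X_s(x)-2r(s)Z_s(x-s)\big)\,ds.
\]
Subtracting the corresponding equation for $b$, we obtain
\begin{equation}\label{e:volt}
\gamma(x)=X_\tau(x)-Y_\tau(x)+\int_\tau^x\gamma(s)K_s(x)\,ds,
\end{equation}
where $K_s(x)=X_s(x)+Y_s(x)-2Z_s(x-s)$. This kernel is locally bounded, and it is non-negative by~\eqref{e:cone}. As $X_\tau>Y_\tau$, Gr\"onwall's inequality applied to the negative part of $\gamma$ gives $\gamma\ge0$. Also, by~\eqref{e:mass},
\[
\int_s^\infty K_s(x)\,dx=\lim_{p\to0}\frac{\phi_R+\phi_B-2e^{-ps}\phi_R\phi_B}{1-\phi_R\phi_B}=1+2sn(s)\ge1.
\]
Integrating~\eqref{e:volt} now shows that $\int\gamma\ge\int(X_\tau-Y_\tau)+\int\gamma$, which forces $\int_\tau^\infty\gamma=\infty$.

Since $\dot m=-tn\gamma\le0$, the density of red decreases to a limit. Suppose that this limit is positive. Then $m$ stays bounded away from both $0$ and $1$. Lemma~\ref{l:ui}, with $\theta$ small, gives a constant $c>0$ such that
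\[
\P(R_s>c/n(s))\ge c\quad\text{and}\quad\P(B_s>c/n(s))\ge c
\]
for all large $s$. Given a large $t$, choose $s$ with $n(s)=c/t$. If $s\le t$, then~\eqref{e:surv} gives $n(t)\ge c^2n(s)$, and if $s>t$, this is trivial. So $tn(t)\ge c^3$ for all large $t$. But then $\dot m\le-c^3\gamma$ and $m\to-\infty$, which is absurd. Hence $m\to0$, and blue wins by Theorem~\ref{t:main}.
\end{proof}

\section{Dominance and intransitivity}\label{s:counter}
As in the simulated example of~\cite{BBLN}, we exploit the fact that an interval destined to be absorbed may as well be short. We construct our example by running the process backwards from a pair covered by Theorem~\ref{t:exp}.

\begin{lemma}\label{l:psi}
There are constants $1<\alpha<\alpha_0$ and a distribution $\Psi$ with a density, supported away from $0$, such that
\begin{enumerate}[(a)]
\item $\Psi\rhd\Exp(1/\alpha)$,
\item the mean of $\Psi$ is less than $1/\alpha$, and
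\item $(\alpha/\alpha_0)\Psi((x,\infty))\le e^{-\alpha_0x}$ for all $x\ge0$.
\end{enumerate}
\end{lemma}
\begin{proof}
We choose $\tau>0$ small, and then $\alpha>1$ close to $1$ in terms of $\tau$. Let $g=0$ below $\tau$, let $g(\tau)=1$, and for $x>\tau$ let
\[
g'(x)=-\int_0^\tau\alpha e^{\alpha(\tau-s)+\tau+s}g(x-\tau-s)\,ds.
\]
By Lemma~\ref{l:delay} with $k=1$, the function $g$ is positive, and hence non-increasing, on $[\tau,\infty)$. Put $f(x)=e^{(\alpha+1)\tau-x}g(x)$. Taking Laplace transforms gives
\[
\hat f(p)=\frac{e^{-p\tau}}{e^{-\alpha\tau}(1+p)+e^{-p\tau}\rho(p)},\qquad\text{where }\rho(p)=\int_0^\tau\alpha e^{-(\alpha+p)s}\,ds.
\]
In particular $\hat f(0)=1$. Let $\Psi$ be the distribution with density $f$.

Take $\P_R=\Exp(1/\alpha)$ and $\P_B=\Psi$. Up to time $\tau$, the only recolourings are those of the initial red intervals of length at most $\tau$. So $R_\tau$ has distribution $\tau+\Exp(1/\alpha)$, and $B_\tau$ has transform
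\[
\frac{e^{-\alpha\tau}\hat f}{1-\rho\hat f}=\frac{e^{-p\tau}}{1+p}.
\]
Thus $B_\tau$ has distribution $\tau+\Exp(1)$, and (a) follows from Theorem~\ref{t:exp}.

By~\eqref{e:mass}, the mean of $\Psi$ is $e^{-\alpha\tau}(2\tau+1+1/\alpha)-1/\alpha$. As $\alpha\to1$, this tends to $2e^{-\tau}(1+\tau)-1<1$, which gives (b).

For (c), put $\kappa=\tau e^{2\tau}$ and $\alpha_0=1+\kappa$. The kernel in the equation for $g$ is at least $e^{2\tau}$, and $g=1$ on $[\tau,2\tau]$. So on $[\tau,3\tau]$,
\[
g(x)\le1-\tfrac12e^{2\tau}(x-2\tau)_+^2\le1-\kappa(x-5\tau/2).
\]
Beyond $3\tau$, we have $g'\le-\kappa g$. Hence $g(x)\le e^{-\kappa(x-5\tau/2)}$ for all $x\ge\tau$, and
\[
\frac\alpha{\alpha_0}\Psi((x,\infty))\le\frac{\alpha e^{(\alpha+1)\tau+5\kappa\tau/2}}{(1+\kappa)^2}\,e^{-\alpha_0x}\qquad\text{for }x\ge\tau.
\]
At $\alpha=1$, the logarithm of the fraction on the right is
\[
(2\tau+\tfrac52\tau^2)-(2\tau+3\tau^2)+O(\tau^3)<0.
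\]
So (c) holds for $x\ge\tau$ when $\alpha$ is close to $1$. It follows for $x<\tau$, since the left side of (c) is constant on $[0,\tau]$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:counter}]
Write $\delta_\eta$ for the point mass at $\eta$. For (i), put $\pi=\alpha/\alpha_0$, and for small $\eta>0$ let
\[
\P_R=\eta+\Exp(1/\alpha_0),\qquad\P_B=(1-\pi)\delta_\eta+\pi\Psi.
\]
By Lemma~\ref{l:psi}(c), $\P_R\succ\P_B$. At time $\eta$, exactly the blue intervals of length $\eta$ have been recoloured. So $B_\eta$ has distribution $\Psi$, and each red interval is made from a geometric number, with mean $1/\pi$, of initial red intervals. As $\eta\to0$, the distribution of $R_\eta$ therefore converges, together with its mean, to $\Exp(1/\alpha)$. By Lemma~\ref{l:psi}(a) and Theorem~\ref{t:open}, blue wins for all small $\eta$. Dividing all lengths by $\eta$ proves (i).

For (ii), start from such a pair. Following the idea of~\cite[Theorem~2.2]{BBLN}, we add rare and very long red intervals. Specifically, add $L$ to each red length independently with probability $10^{-7}(\mu_R+\mu_B)/L$. By Theorem~\ref{t:open}, blue still wins if $L$ is large. This step preserves dominance and $\mu_B$, and it multiplies $\mu_R+\mu_B$ by $1+10^{-7}$. Repeating it finitely many times proves (ii).

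For (iii), let $\mu$ be the mean of $\Psi$, and choose $\lambda$ with $\mu<\lambda<1/\alpha$. For $p\in(0,1)$, let $\Psi_p$ be the distribution of the sum of a geometric number, with mean $1/p$, of independent $\Psi$-variables. After scaling by $p$, it converges to $\Exp(\mu)$ as $p\to0$, and its mean is $\mu$. By Theorems~\ref{t:exp} and~\ref{t:open}, we may fix $p$ so that $\Exp(\lambda/p)\rhd\Psi_p$. Let
\[
\P_1=\Psi,\qquad\P_2=\eta+\Exp(1/\alpha),\qquad\P_3=(1-p)\delta_\eta+p\big(\eta+\Exp(\lambda/p)\big).
\]
As $\eta\to0$, the pair $(\P_1,\P_2)$ converges to $(\Psi,\Exp(1/\alpha))$. The pairs $(\P_2,\P_3)$ and $(\P_3,\P_1)$, evolved to time $\eta$, converge to
\[
\big(\Exp(1/(\alpha p)),\Exp(\lambda/p)\big)\qquad\text{and}\qquad\big(\Exp(\lambda/p),\Psi_p\big).
\]
In all three cases the means converge, the limit is non-trivial, and its first member wins. Theorem~\ref{t:open} completes the proof.
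\end{proof}

\section{Conclusion}\label{s:conc}
We have not determined the best constants in Theorems~\ref{t:explicit} and~\ref{t:main}, and we expect the best value of $C$ to be far smaller than $10^6$. Theorem~\ref{t:counter} shows that the gap between the two distributions in Theorem~\ref{t:explicit} cannot be closed entirely.

Theorem~\ref{t:main} characterises the outcome through the evolved distributions $R_t$ and $B_t$. It gives no bound on the time one must wait, and it would be interesting to find one for pairs close to a tie.

Two questions about specific families remain. We do not know whether the tie in Corollary~\ref{c:tie} occurs at a unique value of $\gamma$. Nor do we know whether the condition $\lambda_R\ge4\tau$ in Theorem~\ref{t:exp} can be dropped. For nearly deterministic lengths the renewal densities oscillate, so~\eqref{e:cone} fails and a different argument would be needed.

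\end{document}
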